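# The Kazhdan–Laumon representations at arbitrary characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1988 Kazhdan and Laumon proposed to construct representations of $G(\mathbb F_q)$ by gluing perverse sheaves on $G/U$. We show that their construction is well defined and finite-dimensional for every Weyl group element, with no monodromy hypothesis. We then determine the resulting representation for every torus character. It was previously identified for nonsingular characters. The irreducible representations that occur are exactly those with generic cuspidal support.

## 1. Introduction

Let $G$ be a split, semisimple, simply connected group over $\mathbb F_q$, of any characteristic $p$. Let $B=TU$ be a Borel subgroup, $(W,S)$ the Weyl group, and $X=G/U$. Fix $\overline{\mathbb Q}_\ell\cong\mathbb C$ and a nontrivial additive character $\psi$.

Kazhdan and Laumon [KL] defined symplectic Fourier transforms $\Phi_w$ on sheaves on $X$, and used them to glue an abelian category $\mathcal A$. Its objects are families $(A_w)_{w\in W}$ of perverse sheaves on $X_{\overline{\mathbb F}_q}$ with an associative system of maps $\Phi_yA_w\to A_{yw}$.

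For $z\in W$ put $(F_zA)_w=\mathrm{Fr}^*A_{wz}$. Let $\mathcal A_z$ be the category of pairs $(A,\alpha:F_zA\xrightarrow{\sim}A)$, and set
$$\mathcal K_z=\mathbb C\otimes K_0(\mathcal A_z)\big/\big([A,\lambda\alpha]-\lambda[A,\alpha]\big).$$
The group $T(z)=\{t\in T:\mathrm{Fr}(t)=z(t)\}$ is the group of rational points of a maximal torus $T_z\subset G$. The group $G(\mathbb F_q)\times T(z)$ acts on $\mathcal K_z$, with $t$ acting on $A_w$ by direct image under $x\mapsto x\,w(t)$.

For $A'$ in the analogous category built from $\psi^{-1}$, consider
$$\langle A,A'\rangle=\sum_i(-1)^i\operatorname{tr}\big(\mathrm{Frob}^{-1},\operatorname{Ext}^i_{\mathcal A}(A,\mathbb DA')\big).\tag{1}$$
For ordinary Weil sheaves this expression is $\sum_xt_A(x)t_{A'}(x)$, where $t$ denotes the trace function. The *Kazhdan–Laumon representation* $V_z$ is meant to be the quotient of $\mathcal K_z$ by the left kernel of (1). The problem is to make sense of $V_z$ and to determine its $T(z)$-isotypic parts $V_{z,\theta}$.

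### Previous results

- The construction in [KL] assumed that $\mathcal A$ has finite cohomological dimension. Bezrukavnikov and Polishchuk disproved this for $SL_3$ [P, Appendix], so (1) can be an infinite sum.
- Braverman and Polishchuk [BP] replaced $\mathcal A$ by a smaller category of monodromic sheaves. They obtained finite-dimensional representations and identified them with Deligne–Lusztig representations for *nonsingular* $\theta$.
- Polishchuk [P] proposed to repair (1) by showing that objects of finite projective dimension span the suitably localized Grothendieck groups. He also raised the case of singular characters.
- Morton-Ferguson [MF2] proved this spanning statement for $z=1$, and for the monodromic subcategories for all $z$. Thus the monodromic construction is defined for every $\theta$.
- Eteve [E] noted that it cannot be expected to match Deligne–Lusztig theory in general, and computed a different invariant.

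To my knowledge, the representations have not been determined at general singular characters, and the full twisted categories $\mathcal A_z$ have not been treated.

### Results

**Theorem A.** *For every $z\in W$, the space $\mathcal K_z$ is spanned by classes of bounded complexes of finite projective dimension with $F_z$-structure. There is a unique bilinear pairing given by (1) whenever $A$ is such a complex. The quotient $V_z$ of $\mathcal K_z$ by its left kernel is finite-dimensional.*

An irreducible representation is *generic* if it occurs in some Gelfand–Graev representation. Fix a regular embedding $G\subset\widetilde G$: the group $\widetilde G$ is split, has connected centre, and has derived group $G$.

Let $L\supset T_z$ be a Levi factor of a rational parabolic subgroup, and extend $\theta$ to $\widetilde T(z)$. The corresponding geometric Lusztig series of $\widetilde L(\mathbb F_q)$ contains exactly one generic irreducible representation [DL, 10.7]. Let $\gamma^L(\theta)$ be its restriction to $L(\mathbb F_q)$. This does not depend on the extension.

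**Theorem B.** *For every $z\in W$ and every character $\theta$ of $T(z)$,*
$$[V_{z,\theta}]=\sum_{P\supset T_z}(-1)^{\operatorname{rk}T_z-\operatorname{rk}Z(L_P)}\,\big[\operatorname{Ind}_P^G\gamma^{L_P}(\theta)\big].$$
*The sum is over the $\mathbb F_q$-rational parabolic subgroups containing $T_z$. Here $L_P$ is the Levi factor containing $T_z$, $\operatorname{rk}$ is the $\mathbb F_q$-rank, and $\operatorname{Ind}$ is Harish-Chandra induction.*

**Corollary C.** *If $z$ is elliptic, then $V_{z,\theta}\cong\gamma^G(\theta)$. An irreducible representation of $G(\mathbb F_q)$ occurs in some $V_z$ if and only if its cuspidal support is generic. In particular, the construction produces every generic cuspidal representation and no other cuspidal representation.*

For nonsingular $\theta$, every induced term equals $\pm R_{T_z}^G(\theta)$ and the signs sum to $1$. This recovers the answer of [BP].

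As a singular example, take $G=SL_3$ and let $\rho$ be the unipotent representation of degree $q^2+q$.

| $z$ | $V_{z,1}$ | $\dim V_z$ |
|---|---|---|
| identity | $6\cdot\mathbf 1+6\rho+\mathrm{St}$ | $q(q^2+1)^2$ |
| reflection | $2\rho+\mathrm{St}$ | $q(q^4+1)$ |
| Coxeter element | $\mathrm{St}$ | $q(q^4-q^2+1)$ |

The last column lists the degrees of the minimal unipotent representations of $D_4$, ${}^2D_4$ and ${}^3D_4$.

### Method

The starting idea is from Morton-Ferguson [MF1]. Under trace of Frobenius, the $\Phi_s$ become Juyumaya's generators of the Yokonuma–Hecke algebra. Identities in Grothendieck groups can therefore be proved in finite Hecke algebras over all $\mathbb F_{q^n}$ and then lifted.

Twisted objects have no trace functions, so this idea does not apply to them directly. We supply trace functions by Whittaker averaging. This uses the fact that $\Phi_w$ acts geometrically on Whittaker objects, due to Kazhdan [Kaz] and, for sheaves, to Bezrukavnikov and Deshpande (see [E]). The alternating sum in §7 is a numerical form of Polishchuk's canonical complex, and the use of the full twist follows [P] and [MF2].

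## 2. Preliminaries

Write $D(Z)$ for the bounded constructible derived category of $Z_{\overline{\mathbb F}_q}$. The *constituents* of a complex are those of its perverse cohomology. A complex is *periodic* if each constituent is fixed by a power of $\mathrm{Fr}^*$. Components of twisted objects are periodic, and all our functors preserve periodicity.

### 2.1. Frobenius structures

For an autoequivalence $\Theta$, a *$\Theta$-structure* is an isomorphism $\beta:\Theta A\to A$. The ring $\Lambda=\mathbb Z[\mathbb C^\times]$ acts on the Grothendieck group of such pairs, with $[\lambda]$ rescaling $\beta$.

In the finite-length categories below, a simple pair is the sum of the simple objects in one $\Theta$-orbit. If the orbit has length $m>1$, the pair is isomorphic to its twist by an $m$-th root of unity. So after applying $\mathbb C\otimes_\Lambda-$, the Grothendieck group has a basis indexed by the $\Theta$-stable simple objects.

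For two pairs, let $\mathrm{Eu}(A,A')$ be the alternating trace on $\operatorname{Hom}^*(A,A')$ of the inverse of $f\mapsto\beta'\,\Theta(f)\,\beta^{-1}$. For Weil complexes, the trace formula gives
$$\mathrm{Eu}(M,M')=\sum_xt_M(x)\,t_{\mathbb DM'}(x).\tag{2}$$

**Lemma 1.** *Let $\mathcal C\subset D(Z)$ be a Frobenius-stable full triangulated subcategory. Let $H:\mathcal C\to\mathcal C'$ be an exact functor with a right adjoint and an isomorphism $H\,\mathrm{Fr}^*\cong\Theta H$. For fixed $A'$ with $\Theta$-structure, $\mathrm{Eu}(HM,A')$ is a linear function of $t_M$. In particular, if $\mathcal C'=D(Z')$ and $\Theta=\mathrm{Fr}^*$, then $t_{HM}$ is a linear function of $t_M$.*

*Proof.* By Yoneda's lemma, the right adjoint of $H$ applied to $A'$ has a Weil structure making the adjunction Frobenius-equivariant. Apply (2). For the last assertion, take $A'$ to be a skyscraper sheaf. ∎

### 2.2. The glued category

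We use the following facts from [KL] and [P, §§1, 3–5, 7, 8].

For $s\in S$, the fibration $\pi_s:X\to G/[P_s,P_s]$ is the complement of the zero section in a symplectic plane bundle. If $j$ is this open embedding, then $\Phi_s=j^*\,\mathrm{Four}\,j_!$. We choose signs so that on functions
$$\Phi_sf(x)=q^{-1}\sum_{\pi_s(x')=\pi_s(x)}\psi(-\langle x,x'\rangle)f(x').$$
There are associative maps $\nu:\Phi_y\Phi_w\to\Phi_{yw}$, compatible with $G\times T$ and Frobenius. They are invertible when lengths add. The cone of $\Phi_s^2\to\mathrm{id}$ is $\pi_s^*\pi_{s!}$, up to shift and twist.

The components of a simple object $A\in\mathcal A$ are simple or zero. Each simple perverse sheaf is the $w$-component of a unique simple object. If $A_w\ne0$, then $A_{sw}=j^*\,\mathrm{Four}\,j_{!*}A_w$. The set $\operatorname{supp}A=\{w:A_w\neq0\}$ is *convex*: it contains all minimal galleries between its elements.

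The functor $A\mapsto A_w$ from $D^b(\mathcal A)$ to $D(X)$ has a left adjoint $j_{w!}$. We have $(j_{w!}M)_y=\Phi_{yw^{-1}}M$, with structure maps $\nu$. Hence $j_{w!}M$ has finite projective dimension. Individual Ext groups in $\mathcal A$ are finite-dimensional. Componentwise Verdier duality exchanges the categories for $\psi$ and $\psi^{-1}$.

### 2.3. Weights

We use three standard results.

- A class in the Grothendieck group of Weil sheaves is zero if its trace functions over all finite extensions vanish [Lau, 1.1.2].
- A periodic simple perverse sheaf has, over some finite field, a Weil structure that is pure of weight $0$ [Laf], [D2], [BBD].
- A pure perverse sheaf $M$ of weight $0$ is geometrically semisimple [BBD], and $\limsup_n\|t_M^{(n)}\|^2=\dim\operatorname{End}(M)$ [Kat, §1.7]. Here $t^{(n)}$ is the trace function over the extension of degree $n$, and endomorphisms are geometric.

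**Lemma 2.** *Let $A\in\mathcal A$ be simple, with $A_x\ne0$ pure of weight $0$. All constituents of $\Phi_{s_k}\cdots\Phi_{s_1}A_x$ have weight $\le0$. There is exactly one of weight $0$ if the gallery $x,s_1x,\dots,s_k\cdots s_1x$ lies in $\operatorname{supp}A$, and none otherwise.*

*Proof.* Every constituent of $j_!A_x$ other than $j_{!*}A_x$ has negative weight [BBD, §§5.3–5.4]. The Fourier transform is t-exact and preserves weights. Now use induction on $k$. ∎

### 2.4. Finite groups

Let $L$ be a split Levi subgroup of $G$ or $\widetilde G$. A *Whittaker datum* for $L$ is a pair $\xi=(U',\chi)$. Here $U'$ is a maximal unipotent subgroup, and $\chi:U'\to\mathbb G_a$ is a linear combination of the simple root coordinates with nonzero coefficients. For rational $\xi$ put
$$e_\xi=|U'(\mathbb F_q)|^{-1}\sum_u\psi(\chi(u))\,u,\qquad \Omega=\sum_\xi e_\xi.$$
The element $\Omega$ is central and kills nongeneric irreducible representations.

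Suppose that $Z(L)$ is connected. Then each $e_\xi$ has rank one on a generic irreducible representation. Its degree is $|L|_{p'}|C|_p/|C|_{p'}$, where $C$ is the centralizer of the associated semisimple element of the dual group and $|\cdot|$ counts rational points [DL, 10.7], [C, Ch. 8]. Taking traces, we see that $\Omega$ acts on it by
$$\omega(q)=\frac{|C|_{p'}}{|C|_p\,(q-1)^{\dim Z(L)}}.\tag{3}$$
Here $\omega$ belongs to a finite set of integral Laurent polynomials that is independent of $q$. Each is monic of degree the semisimple rank of $L$, and is nonzero for $q>1$. By regular embedding, the same list serves when $Z(L)$ is disconnected.

We also use heredity [DM]. The Harish-Chandra induction of an irreducible $\varrho$ has a generic constituent if and only if $\varrho$ is generic. For connected centre this constituent is unique, has multiplicity one, and lies in the corresponding geometric series.

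## 3. The Whittaker transform

Fix $I\subset S$. Write $P=P_I=LU_P$ and $U_L=U\cap L$. Let $U_L^-$ be the opposite unipotent subgroup and $r$ its dimension.

The fibre of $X\to G/P$ over a parabolic $P'$ is the basic affine space of $P'/U_{P'}$. Let $\Xi_I\to G/P$ parametrize Whittaker data for these Levi quotients. Put
$$Z=\Xi_I\times_{G/P}X,\qquad \mathrm{pr}:Z\to X.$$
Let $Y\subset Z$ be the open set of pairs $(\xi,x)$ such that $x$ has trivial stabilizer in $U'$. If $\mathsf H\cong\mathbb G_m^I$ is the variety of nondegenerate characters of $U_L^-$, then
$$G/U_P\times\mathsf H\xrightarrow{\sim}Y,\qquad(g,h)\mapsto\big(g\cdot(U_L^-,h),\,gU\big).$$

Let $\mathrm{Wh}\subset D(Z)$ be the full subcategory of complexes that are $(U',\chi^*\mathcal L_\psi)$-equivariant in $x$. These vanish off $Y$, because there $\chi$ is nontrivial on the stabilizer. We therefore also regard $\mathrm{Wh}$ as a subcategory of $D(Y)$. Its inclusion has both adjoints, and the left adjoint $\mathrm{Av}$ is normalized $!$-averaging. Define
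$$\mathcal W_I=\mathrm{Av}\circ\mathrm{pr}^*,\qquad\mathcal G_I=\mathrm{pr}_!\circ\mathcal W_I,\qquad \mathrm{Av}_\xi A=\mathrm{pr}_!(\mathcal W_IA|_{Y_\xi}).$$
The functors $\mathcal G_I$ and $\mathrm{Av}_\xi$ are fibrewise left convolutions. On functions they give $\Omega$ and $e_\xi$, where $e_\xi$ acts as zero on the other fibres of $X\to G/P$.

For $s\in I$, the functor $\Phi_s$ acts along the fibres over $G/P$. It commutes with $\mathrm{pr}^*$, $\mathrm{pr}_!$ and $\mathrm{Av}$.

**Lemma 3.**

(a) *The functor $\mathcal W_I[|I|]$ is t-exact. It takes pure perverse sheaves of weight $0$ to pure ones of weight $|I|$.*

(b) *For $y,w\in W_I$, the map $\nu:\Phi_y\Phi_w\to\Phi_{yw}$ is invertible on $\mathrm{Wh}$, and hence on $\mathrm{pr}_!\mathrm{Wh}$.*

(c) *There is an action $\sigma$ of $W_I$ on $Y$ over $\Xi_I$, commuting with $U'$, $G$ and Frobenius, with $\sigma_w(\eta t)=\sigma_w(\eta)w(t)$ for $t\in T$. On $\mathrm{Wh}$ we have canonically $\Phi_s\cong\sigma_s^*$.*

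*Proof.* (a) This is the argument of [BBM], which we recall because we allow all $p$. Up to $[2r](r)$, the complex $\mathcal W_IA$ is the $!$-image under $Y\times U_L^-\to Y$ of
$$\mathcal F=A(guU)\otimes\mathcal L_\psi(-h(u)).$$
We claim that $\mathcal F$ extends cleanly to $Y\times L/TU_L$.

Pull back to $Y\times L$, write $l=utv$ on the big cell, and substitute $g_1=gl$. The complex becomes $A(g_1t^{-1}U)\otimes\mathcal L_\psi(-h(u))$. In the variable $l$ it is left $(U_L^-,-h)$-equivariant and right $U_L$-equivariant. Its $*$-extension has the same equivariance, so it vanishes off the big cell. This proves the claim.

Since $L/TU_L$ is proper, the $!$- and $*$-images of $\mathcal F$ agree. The projection is affine, and $\mathcal F[2r+|I|]$ is perverse when $A$ is. Artin vanishing and the weight bounds now give (a).

(b) Every fibre of $\pi_s$ in $Z$ meets $Z\setminus Y$. So a Whittaker complex pulled back along $\pi_s$ is zero. Apply this to $\pi_s^*\pi_{s!}M$ for $M\in\mathrm{Wh}$.

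(c) At $(\xi,x)=(g,h)$, use $g$ to identify the $\pi_s$-fibre with $\mathbb A^2\setminus0$, so that $x=(1,0)$. A Whittaker complex vanishes at $(0,b)$, and for $a\ne0$ it satisfies
$$M(a,b)=\mathcal L_\psi(h_sb/a)\otimes M(a,0).$$
The Fourier kernel at $x$ is $\mathcal L_\psi(-b)$. Integration over $b$ forces $a=h_s$. This gives $\Phi_sM\cong\sigma_s^*M$, where
$$\sigma_s(\xi,x)=(\xi,\,x\alpha_s^\vee(h_s)).$$
Replacing $x$ by $xt$ divides $h_s$ by $\alpha_s(t)$, so $\sigma_s(\eta t)=\sigma_s(\eta)s(t)$. Each geometric fibre $Y_\xi$ is a $U'\times T$-torsor and contains a point where all $h_s=1$. With that base point, $\sigma_s$ is the reflection $s$ on $T$. Hence the $\sigma_s$ define an action of $W_I$. ∎

By (b), for $A\in D^b(\mathcal A)$ and $y\in W_I$, the structure map $\Phi_yA_w\to A_{yw}$ becomes invertible after applying $\mathcal W_I$.

The commutation isomorphisms above and the isomorphism in (c) are built from base change, the projection formula and a trace map. They therefore hold with parameters. They are equivariant for $G\times T$, and for the fibrewise action of the Levi quotients of any type $J\supset I$. In particular they are compatible with convolution along these actions. We use this with the trace formula to turn convolution of sheaves into convolution of functions.

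## 4. Which simple objects survive

Let $w_I$ be the longest element of $W_I$.

**Lemma 4.** *There is a finite set $\mathcal E_0$ of negative rational numbers, independent of $q$, with the following property. If $f$ is a function on $X(\mathbb F_q)$ killed by all $e_\xi$, $\xi\in\Xi_I(\mathbb F_q)$, then*
$$\prod_{m\in\mathcal E_0}(\Phi_{w_I}^2-q^m)f=0.$$

*Proof.* Work on one fibre $L/U_L$. After extending functions by zero to $\widetilde L/U_L$, we may assume that the centre is connected.

Let $H_s(\lambda)f(x)=f(x\alpha_s^\vee(\lambda))$ and $E_s=\sum_{\lambda\neq0}H_s(\lambda)$. Let $R_sf(x)=\sum_{\langle x,x'\rangle=1}f(x')$. Orthogonality of characters in the plane gives
$$R_s\Phi_s=\sum_{\lambda\ne0}\psi(\lambda)H_s(\lambda),\qquad \Phi_s^2-1=-q^{-2}\pi_s^*\pi_{s!}=q^{-1}E_s(\Phi_s-1).\tag{4}$$
The second identity is the braids-and-ties relation of [MF1]. It shows that the self-adjoint operator $\Phi_s^2$ has eigenvalues $1$ and $q^{-2}$. The first identity then shows that the $\Phi_s$ and $T(\mathbb F_q)$ generate the Yokonuma–Hecke algebra, that is, the commutant of $L(\mathbb F_q)$.

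By the braid relations, $\Phi_{w_I}^2$ is central and positive definite. Consider a simple module of the commutant, of dimension $d\le|W|$. Taking determinants shows that $\Phi_{w_I}^2$ acts on it by $q^{-2k/d}$, for an integer $0\le k\le d\,\ell(w_I)$. It remains to prove that $k=0$ forces the corresponding representation of $L(\mathbb F_q)$ to be generic.

If $k=0$, all $\Phi_s^2$ act as $1$, so the module is a representation of $T(\mathbb F_q)\rtimes W_I$. By (4) and conjugation, a reflection $s_\alpha$ acts trivially on the $\theta$-weight space whenever $\theta\circ\alpha^\vee=1$. These reflections generate the stabilizer of $\theta$ [DL, 5.13]. So the module is determined by the orbit of $\theta$.

Now $\Phi_s^2=1$ on Whittaker functions, as in Lemma 3(b). Hence the module attached to the generic constituent of the same principal series also has $k=0$. The two modules therefore coincide. ∎

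**Proposition 5.**

(a) *For a periodic simple $A\in\mathcal A$, we have $\mathcal W_IA_x\ne0$ if and only if $W_Ix\subset\operatorname{supp}A$.*

(b) *The periodic simple perverse sheaves not killed by $\mathcal W_I[|I|]$ are taken to pairwise nonisomorphic simple perverse sheaves.*

*Proof.* (a) The forward implication holds because $\mathcal W_I$ inverts the structure maps for $W_I$.

Conversely, suppose that $W_Ix\subset\operatorname{supp}A$ and $\mathcal W_IA_x=0$. Make $A_x$ pure of weight $0$ over some $\mathbb F_Q$. Lemma 4, applied over all extensions, gives
$$\prod_{m\in\mathcal E_0}(\Phi_{w_I}^2-[Q^m])\,[A_x]=0$$
in the Grothendieck group of Weil sheaves. By Lemma 2, the expansion has exactly one constituent of weight $0$. This is a contradiction.

(b) Let $M$ be perverse and pure of weight $0$ over $\mathbb F_Q$. By (3),
$$\|t^{(n)}_{\mathcal W_IM}\|^2=\sum_\xi\|e_\xi t_M^{(n)}\|^2=(\Omega t_M^{(n)},t_M^{(n)})\le(1+o(1))\,Q^{n|I|}\|t_M^{(n)}\|^2.$$
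Lemma 3(a) and §2.3 give $\dim\operatorname{End}(\mathcal W_IM)\le\dim\operatorname{End}(M)$. Apply this to one simple object, and then to the sum of two nonisomorphic ones. ∎

In particular, on periodic objects, $\ker\mathcal W_I\subset\ker\mathcal W_J$ for $I\subset J$.

## 5. Twisted trace functions

Let $u$ be a word in $I$, let $\Phi_u$ be the corresponding product, and put $\Theta=\mathrm{Fr}^*\Phi_u$. Take the quotient of the category of periodic complexes on $X$ by $\ker\mathcal W_I$. By Lemma 3, it inherits the perverse t-structure, and $\Theta$ is a t-exact autoequivalence of it.

Let $K(I,u)$ be the Grothendieck group of objects of its heart with $\Theta$-structure. Put $\mathcal K(I,u)=\mathbb C\otimes_\Lambda K(I,u)$.

Let $Y^u$ be the $\mathbb F_q$-form of $Y$ with Frobenius $\sigma_{u^{-1}}\mathrm{Fr}$. By Lemma 3(c), $\mathcal W_I$ turns a $\Theta$-structure into a Weil structure on $Y^u$. So a class $a$ has a trace function $\mathbf t_a$ on $Y^u(\mathbb F_q)$. Set
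$$V(I,u)=\{\mathbf t_a:a\in\mathcal K(I,u)\}.$$
Iterating the structure $n$ times gives a class for the data $(q^n,u^n)$, with trace function $\mathbf t_a^{(n)}$.

**Proposition 6.**

(a) *If $a\in K(I,u)$ and $\mathbf t^{(n)}_a=0$ for all $n$, then $a=0$.*

(b) *On $\mathcal K(I,u)$, the operator $\mathcal G_I$ satisfies a polynomial equation with nonzero constant term. Every class $a$ equals $\mathrm{pr}_!m$, where $m$ is a linear combination of Weil Whittaker complexes on $Y^u$ with $t_m=\Omega^{-1}\mathbf t_a$.*

*Proof.* (a) By Proposition 5(b), $\mathcal W_I[|I|]$ takes distinct simple pairs to distinct simple Weil perverse sheaves. Apply §2.3.

(b) We have $\mathbf t_{\mathcal G_Ia}=\Omega\mathbf t_a$. The Whittaker functions on $Y^u(\mathbb F_q)$ supported over a given $\xi$ are fixed by $e_\xi$. So, on each fibre over $G/P$, the Whittaker functions form a representation with only generic constituents. The same holds over every extension. By (3) and (a),
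$$\prod_\omega\big(\mathcal G_I-\omega([q])\big)=0\quad\text{on }K(I,u).$$
Since each $\omega(q)\ne0$, the operator $\mathcal G_I$ is invertible on $\mathcal K(I,u)$. Take $m=\mathcal W_I\mathcal G_I^{-1}a$. ∎

**Proposition 7.** *We have $V(I,u)=\operatorname{Ind}_P^GV_L$, where $V_L$ is the subspace of functions supported over the base point of $G/P$. The $L(\mathbb F_q)\times T(u)$-module $V_L$ is multiplicity-free, and $V_{L,\theta}\cong\gamma^L(\theta)$.*

*Proof.* The first assertion follows by restricting objects to the rational fibres of $X\to G/P$ and extending by zero.

Fix a rational datum $\xi$ for $L$. We have $e_\xi\mathbf t_A=\mathbf t_{\mathrm{Av}_\xi A}$. By Lemma 1 for $\mathcal W_I\mathrm{pr}_!$, this depends linearly on $\mathbf t_A|_{Y_\xi}$. So restriction to $Y_\xi$ is injective on $e_\xi V_L$.

Its image contains every Whittaker function on $Y_\xi^u(\mathbb F_q)$, because $(\mathcal W_I\mathrm{pr}_!M)|_{Y_\xi}=M$ for a Whittaker complex $M$ supported on $Y_\xi$. By Lang's theorem, $Y_\xi^u(\mathbb F_q)$ is a $U'(\mathbb F_q)\times T(u)$-torsor. Hence $e_\xi V_L$ is the regular representation of $T(u)$. All constituents of $V_L$ are generic, so $V_L$ is multiplicity-free.

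The same constructions apply to $\widetilde G$. Restriction and extension by zero along $X\subset\widetilde G/U$ commute with $\Phi_s$ and $\mathcal W_I$. With the torsor description, this shows that restriction gives an isomorphism $V_{\widetilde L,\widetilde\theta}\cong V_{L,\theta}$. We may therefore assume that the centre is connected. Then $V_{L,\theta}$ is irreducible and generic, and only its series remains to be found.

Let $\mathcal L_\theta$ be the Kummer sheaf of $\theta$. Convolution along $T$ shows that $V_{L,\theta}$ is spanned by functions of objects satisfying $A(xt)\cong\mathcal L_\theta^{-1}(t)\otimes A(x)$.

By Lusztig and Shoji [L2], [Sh], for all $q$, the character $R^L_{T'}(\theta')$ is up to sign the trace function of a Weil structure on the complex induced from $\mathcal L_{\theta'}$. The convolution of that complex with $A$ has stalk at $x$ given, up to shift, by the compactly supported cohomology of
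$$\mathcal L_{\theta'}(b)\otimes A(b^{-1}x)\quad\text{on }\{(b,B'):b\in B'\},$$
where $B'$ runs over Borel subgroups of $L$.

For fixed $B'$, choose a maximal torus common to $B'$ and the Borel subgroup of $x$. Under left translation of $b$ by this torus, the integrand is equivariant against $\mathcal L_{\theta'}\otimes w^*\mathcal L_\theta$ for some $w\in W_I$. Its cohomology vanishes unless this Kummer sheaf is trivial.

Thus the class function $R^L_{T'}(\theta')$ acts as zero on $V_{L,\theta}$ unless $\theta'^{-1}$ is geometrically conjugate to $\theta$. So $V_{L,\theta}$ lies in the series of $\theta$. ∎

## 6. The relative full twist

Suppose that $y\in W$ maps the simple roots of $I$ onto those of $I'\subset S$. Put $u'=yuy^{-1}$, letter by letter. The maps $\nu$ give $\Phi_y\Phi_u\cong\Phi_{u'}\Phi_y$.

**Lemma 8.** *The functor $\Phi_y$ induces maps $K(I,u)\to K(I',u')$ and $V(I,u)\to V(I',u')$.*

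*Proof.* Let $A\in\mathcal A$ be periodic and simple, with $A_1\neq0$ and $\mathcal W_IA_1=0$. Proposition 5 and convexity give $A_{w_I}=0$. Hence $\nu:\Phi_{w_I}^2A_1\to A_1$ is zero. By associativity, so is $\nu:\Phi_{w_{I'}}^2\Phi_yA_1\to\Phi_yA_1$.

But $\mathcal W_{I'}$ inverts this last map, so $\mathcal W_{I'}\Phi_yA_1=0$. Thus $\Phi_y$ descends to the quotient categories. It descends to functions by Proposition 6(b) and Lemma 1, applied to $\mathcal W_{I'}\Phi_y\mathrm{pr}_!$. ∎

For $I\subset J$, take $y=w_Jw_I$ and put $\tau_J=\Phi_{y^{-1}}\Phi_y$. This acts on $K(I,u)$ and on $V(I,u)$. Let $N=U_P\cap L_J$, let $N^-$ be its opposite, and define
$$Rf(g)=\sum_{v\in N,\ v'\in N^-}f(gvv').$$
Up to a positive scalar, $R$ is the composite of the two standard intertwining operators between $P\cap L_J$ and its opposite.

**Lemma 9.** *There is a finite set $\mathcal E\subset\mathbb Q$, independent of $q$, with the following property. For every irreducible representation $\varrho$ of $L(\mathbb F_q)$, the operator $R$ is positive definite on $\operatorname{Ind}_P^G\varrho$, and the ratio of any two of its eigenvalues lies in $q^{\mathcal E}$.*

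*Proof.* We may work in $L_J$ and, by regular embedding, assume that its centre is connected. The standard operators $R_{P''|P'}$ and $R_{P'|P''}$ are adjoint. They are natural in $\varrho$ and multiplicative along minimal galleries of parabolic subgroups.

Suppose first that $\varrho$ is cuspidal. We use Howlett–Lehrer theory [HL], [C, Ch. 10]. The standard operators are invertible, and their composites with Weyl group transports span $\operatorname{End}(\operatorname{Ind}\varrho)$. Multiplicativity then shows that $R$ is central. So it acts by a scalar $\lambda>0$ on each multiplicity space, whose dimension $d$ is at most $|W|$.

The determinant $\lambda^d$ is the product of the determinants of $R_{P'|P''}R_{P''|P'}$ over the steps of a minimal gallery. Each of these operators is induced from relative rank one. There it is a scalar $\mu$, or it has two eigenvalues $\mu$ and $\mu q^{2c}$, where $q^c$ is the Hecke parameter. The exponent $c$ is an integer [L1, 8.6]. It is bounded by $\dim\widetilde G$, since $q^c$ is a ratio of character degrees. Hence $\lambda=(\prod\mu)\,q^{k/d}$ with $k$ a bounded integer, and $\prod\mu$ is independent of the constituent.

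In general, embed $\varrho$ in the induction of a cuspidal $\varrho_0$. By transitivity, the full operator for $\varrho_0$ in $L_J$ is the product of $R$ and the induction of the full operator for $\varrho_0$ in $L$. The latter is a positive scalar on $\varrho$. So the cuspidal case applies. ∎

**Proposition 10.** *Let $Q(t)=\prod_{m\in\mathcal E\setminus\{0\}}(t-q^m)$, so that $Q(1)\neq0$.*

(a) *On $\mathcal K(I,u)$, the operator $Q(\tau_J)$ kills the class of every stable simple object that is killed by $\mathcal W_J$.*

(b) *On $V(I,u)_\theta$, the operator $\tau_J$ is invertible and diagonalizable. Its fixed space is isomorphic to $\operatorname{Ind}_{P_J}^G\gamma^{L_J}(\theta)$. This space is also fixed by $\tau_{J'}$ for $I\subset J'\subset J$.*

*Proof.* **Step 1: comparison with $R$.** The integral defining $R$ also defines functors on $D(X)$ and $D(Y)$. Since $L$ normalizes $N$ and $N^-$, these commute by base change with $\mathcal W_I$, with $\Phi_s$ for $s\in I$, and with the isomorphism of Lemma 3(c). So $R$ acts on $K(I,u)$, and it induces the operator of Lemma 9 on $V(I,u)=\operatorname{Ind}_P^GV_L$.

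Write $\tau_J=\Phi_{s_1}\cdots\Phi_{s_k}$ with a palindromic word. Up to translation by an element of $T$, we have $R=R_{s_k}\cdots R_{s_1}$. The first identity in (4) holds for sheaves, by the same integration along a line. Convolutions along $T$ can be moved past the $\Phi_s$. Hence $R\tau_J$ is a convolution along $T$.

In particular, $R\tau_J$ preserves support in a fibre of $X\to G/P$. It therefore preserves $V_L$, and it commutes with $G(\mathbb F_q)\times T(u)$. Since $V_L$ is multiplicity-free, $\tau_J$ is a scalar multiple of $R^{-1}$ on $\operatorname{Ind}_P^G(\varrho\otimes\theta)$, for each irreducible $\varrho\otimes\theta\subset V_L$.

**Step 2: normalization.** For $\xi\in\Xi_J(\mathbb F_q)$, the map $\nu:\tau_J\mathrm{Av}_\xi A\to\mathrm{Av}_\xi A$ is invertible by Lemma 3(b). It respects $\Theta$-structures by associativity. So $\tau_J$, and likewise $\tau_{J'}$, is the identity on
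$$V^{\rm gen}=\sum_{\xi\in\Xi_J(\mathbb F_q)}e_\xi V(I,u).$$
By heredity, $V^{\rm gen}$ meets every $\operatorname{Ind}_P^G(\varrho\otimes\theta)$ nontrivially. Step 1 and Lemma 9 now show that $\tau_J$ is diagonalizable with eigenvalues in $q^{\mathcal E}$. This holds for all $(q^n,u^n)$. So Proposition 6(a) gives
$$\prod_{m\in\mathcal E}(\tau_J-[q^m])=0\quad\text{on }K(I,u).\tag{5}$$

**Step 3: proof of (a).** Let $K'\subset K(I,u)$ be spanned by the simple pairs killed by $\mathcal W_J$. It is $\tau_J$-stable. By (5), it suffices to show that $\tau_J-1$ is injective on $K'$.

Choose $n$ with $u^n=1$ in $W$. In the quotient category, $\nu$ identifies $\Theta^n$ with $(\mathrm{Fr}^n)^*$, compatibly with $\tau_J$. So the constituents of a pair have weights.

Let $A\in\mathcal A$ be periodic and simple, with $\mathcal W_IA_1\ne0$ and $\mathcal W_JA_1=0$. Its support contains $w_I$ but not all of $W_J$. By convexity it does not contain $w_Jw_I$, which is opposite to $w_I$ in $W_J$. By Lemma 2, all constituents of $\tau_JA_1$ have smaller weight than $A_1$. Thus $\tau_J$ strictly lowers the largest weight occurring in a nonzero element of $K'$. This proves injectivity.

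**Step 4: proof of (b).** The kernel of $\mathcal K(I,u)\to\mathcal K(J,u)$ is spanned by the classes in (a). Proposition 6(b), applied to $J$, shows that $\mathcal K(I,u)$ is the sum of this kernel and the image of $\mathcal G_J$. Hence
$$V(I,u)=V^{\rm gen}+\ker Q(\tau_J).$$
So the fixed space of $\tau_J$ is exactly $V^{\rm gen}$. By Proposition 7 and heredity, its $\theta$-part is $\operatorname{Ind}_{P_J}^G\gamma^{L_J}(\theta)$. ∎

## 7. Proof of Theorem A

### Notation

Let $\mathfrak a$ be the fixed space of $z$ in $X_*(T)\otimes\mathbb R$, and put $d=\dim\mathfrak a$. Identify $w\in W$ with the chamber $w^{-1}C_0$, where $C_0$ is the dominant chamber. A face of the Coxeter fan then corresponds to the coset $W_Jx$ of chambers adjacent to it.

From now on, *face* means a face contained in $\mathfrak a$. We write $g\ge f$ if $f\subset\overline g$. Faces of dimension $d$ are called *cells*.

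Let $W_M$ be the pointwise stabilizer of $\mathfrak a$. It is a parabolic subgroup containing $z$. For a cell $c$, let $x_c$ be the element of its coset $W_{I_c}x_c$ that keeps the positive roots of $W_M$ positive. Fix a reduced word for $z$ in $W_M$, and let $u_c=x_czx_c^{-1}$ be the resulting word in $I_c$. Put
$$\mathcal K_c=\mathcal K(I_c,u_c),\qquad V_c=V(I_c,u_c),$$
and identify $T(z)$ with $T(u_c)$ by $x_c$.

By Lemma 8, $\Phi_{x_{c'}x_c^{-1}}$ induces maps $\varphi_{c'c}:\mathcal K_c\to\mathcal K_{c'}$ and $V_c\to V_{c'}$. The length of $x_{c'}x_c^{-1}$ is the number of root hyperplanes separating $c$ from $c'$. Therefore
$$\varphi_{c''c'}\varphi_{c'c}=\varphi_{c''c}\quad\text{if no hyperplane separates $c'$ from both $c$ and $c''$.}\tag{6}$$
If $f\le c$ has type $J$, and $\bar c$ is the cell opposite to $c$ around $f$, then $\varphi_{c\bar c}\varphi_{\bar cc}=\tau_J$.

### Step 1: components

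Let $A$ have an $F_z$-structure, and write $x=x_c$, $u=u_c$. The composite
$$\mathrm{Fr}^*\Phi_uA_x\to\mathrm{Fr}^*A_{xz}\to A_x$$
is invertible modulo $\ker\mathcal W_{I_c}$. This defines a map $\mathcal K_z\to\mathcal K_c$, $a\mapsto a_c$.

By Proposition 5, the stable simple objects whose support contains the coset of $c$ go to distinct basis vectors, up to scalars. All other stable simple objects go to zero.

The support of a stable simple object is convex and $z$-stable. So its closed chambers form a $z$-stable convex cone. Averaging an interior point under $z$ shows that the interior meets $\mathfrak a$, and hence meets some cell. The support contains the coset of that cell. Consequently
$$\mathcal K_z\hookrightarrow\bigoplus_c\mathcal K_c.$$

### Step 2: objects of finite projective dimension

Let $M$ be a Weil Whittaker complex for the cell $c$, and put $A=\mathrm{pr}_!M$. For $s\in I_c$, the counit $j_{sw!}\Phi_sA\to j_{w!}A$ has components $\nu$. Each of them is either a length-additive isomorphism or is induced by $\Phi_s^2A\to A$. So the counit is invertible by Lemma 3(b). Iterating gives natural isomorphisms
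$$F_zj_{x!}A\cong j_{u^{-1}x\,!}\,\mathrm{Fr}^*A\cong j_{x!}\Theta A.$$
Thus $j_{x!}\mathrm{pr}_!M$ is a complex of finite projective dimension with $F_z$-structure. By associativity of $\nu$, its class has components $\varphi_{c'c}[A]$.

By Proposition 6(b), every $b\in\mathcal K_c$ therefore gives a class $j_c(b)\in\mathcal K_z$ with components $\varphi_{c'c}b$. This class is a linear combination of such complexes.

### Step 3: spanning

For a face $f$, let $\mathcal K_f$ be the image of $\mathcal K_z$ in $\bigoplus_{c\ge f}\mathcal K_c$. Let $\mathcal M_f$ be the matrix $(\varphi_{c'c})_{c,c'\ge f}$. Step 2 gives $\operatorname{im}\mathcal M_f\subset\mathcal K_f$. We prove equality by descending induction on $\dim f$. It is clear when $f$ is a cell.

For $g\ge f$, let $gc$ be the cell adjacent to $g$ that is nearest to $c$. Define
$$(\Pi_ga)_c=\varphi_{c,gc}\,a_{gc},\qquad(\iota a)_c=\varphi_{c\bar c}\,a_{\bar c}.$$
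We claim that
$$\sum_{g\ge f}(-1)^{d-\dim g}\,\Pi_g=\iota.\tag{7}$$
Cells are simplicial cones. So the faces $g\ge f$ with $gc=c'$ correspond to the subsets of those walls of $c'$ that contain $f$ and do not separate $c'$ from $c$. The signed count is zero unless there are no such walls, that is, unless $c'=\bar c$. This proves (7).

We have $\Pi_f=1$. For $g>f$, induction and (6) give $\Pi_g\mathcal K_f\subset\operatorname{im}\mathcal M_f$. By (7), $(1\pm\iota)\mathcal K_f\subset\operatorname{im}\mathcal M_f$ for one choice of sign. Hence $\iota$ preserves $\mathcal K_f$, and
$$(1-\iota^2)\mathcal K_f\subset\operatorname{im}\mathcal M_f.\tag{8}$$
The operator $\iota^2$ acts on each component as $\tau_J$, where $J$ is the type of $f$.

Take $a\in\mathcal K_z$ and a cell $c\ge f$. The class $a'=a-j_c(a_c)$ has zero $c$-component. By Step 1, it is a combination of stable simple objects whose supports do not contain the coset of $f$. Propositions 5(a) and 10(a) show that $Q(\iota^2)$ kills its image in $\mathcal K_f$. Since $Q(1)\ne0$, that image lies in $(1-\iota^2)\mathcal K_f$. Now (8) completes the induction.

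Taking $f=0$ gives $\mathcal K_z=\sum_cj_c(\mathcal K_c)$. This is the spanning assertion.

### Step 4: the pairing

If $A$ has finite projective dimension, (1) is a linear function of the class of $A'$. Verdier duality gives $\langle A,A'\rangle=\langle A',A\rangle$. So when both objects have finite projective dimension, (1) depends bilinearly on their classes.

Step 3, applied to $\psi$ and $\psi^{-1}$, now gives a unique pairing on the full spaces. By linearity in $A'$, it agrees with (1) whenever $A$ has finite projective dimension.

### Step 5: its kernel

Let $c$ be a cell, and let $\eta$ be a rational point of the corresponding $Y^{u}$, lying over $\xi$. Let $\delta_\eta$ be a rank-one Weil Whittaker sheaf on the closed orbit $U'\eta$. Put $P_\eta=j_{x!}\mathrm{pr}_!\delta_\eta$.

The functions $t_{\delta_\eta}$ span all Whittaker functions. Apply Lemma 1 to $j_{x!}\mathrm{pr}_!$. It shows that each complex of Step 2 is congruent, modulo the left kernel, to a combination of the finitely many $P_\eta$. Hence $V_z$ is finite-dimensional, and Theorem A is proved.

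We also need the kernel explicitly. The same argument applies to the objects $P'_\eta$ built from $\psi^{-1}$. So a class lies in the left kernel exactly when it pairs to zero with every $P'_\eta$.

The $x$-component of $\mathbb DP'_\eta$ is a shifted rank-one Whittaker sheaf $\delta$ on the orbit of $\eta$. By the dual of the adjunction for $j_{x!}$, and then the adjunction for averaging,
$$\operatorname{Ext}^*(A,\mathbb DP'_\eta)=\operatorname{Hom}^*(A_x,\delta)=\operatorname{Hom}^*(\mathrm{Av}_\xi A_x,\delta).$$
These identifications are obtained by applying the functors $(-)_x$ and $\mathrm{Av}_\xi$, so they respect Frobenius. By (2), $\langle a,P'_\eta\rangle$ is a fixed nonzero multiple of $\mathbf t_{a_c}(\eta)$.

The left kernel is therefore the kernel of $\mathcal K_z\to\bigoplus_cV_c$. With Step 3, this gives an isomorphism of $G(\mathbb F_q)\times T(z)$-modules
$$V_z\cong\operatorname{im}\Big((\varphi_{c'c}):\bigoplus_cV_c\to\bigoplus_{c'}V_{c'}\Big).\tag{9}$$

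## 8. Proof of Theorem B

Fix $\theta$. By (6) and Proposition 10(b), the maps $\varphi_{c'c}:V_{c,\theta}\to V_{c',\theta}$ are invertible.

Relations (6) present the fundamental groupoid of the complement in $\mathfrak a_{\mathbb C}$ of the restricted root arrangement [D1]. So these maps define a local system $\mathcal V$ on the complement, with a $G(\mathbb F_q)$-action. Let $\mathcal F$ be its intermediate extension to $\mathfrak a_{\mathbb C}$, shifted so that $\mathcal V$ lies in degree $0$.

We use the theorem of Kapranov and Schechtman [KS], in the form recalled in [FKS, §1]. Perverse sheaves smooth along a complexified real arrangement are equivalent to diagrams of finite-dimensional spaces $E_f$, indexed by the real faces. For $f\le g$ there are transitive maps $\gamma:E_f\to E_g$ and $\delta:E_g\to E_f$, subject to three conditions:

- $\gamma\delta=\mathrm{id}_{E_g}$.
- The maps $\gamma\delta$ between arbitrary faces, taken through a common lower face, compose along collinear triples.
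- These maps are invertible for neighbouring faces in the same flat.

On cells, the diagram gives the fibres and half-monodromies of the local system. The ordinary stalk at $f$ is computed by a complex with $\bigoplus E_g$ in degree $i$, the sum being over the faces $g\ge f$ of codimension $i$.

Let $(E_f)$ be the diagram of $\mathcal F$.

**The space $E_0$ is $V_{z,\theta}$.** Put $E'_f=\sum_{c\ge f}\delta(E_c)$. These subspaces are stable under $\delta$. They are stable under $\gamma$ because $(c,gc,g)$ is a collinear triple. So they form a subobject, and the quotient vanishes on cells. An intermediate extension has no nonzero quotient of this kind, so $E'=E$.

Dually, $E_f\to\bigoplus_{c\ge f}E_c$ is injective. Hence $E_0$ is the image of the matrix $(\varphi_{c'c})$. By (9), it is $V_{z,\theta}$.

**The stalks.** Let $f$ have type $J$, and restrict to a transversal slice at $f$. The monodromy of the scaling action of $\mathbb C^\times$ is $\tau_J$. By Proposition 10(b), the local system splits as $\mathcal V_1\oplus\mathcal V'$, where $\tau_J=1$ on $\mathcal V_1$ and $\tau_J-1$ is invertible on $\mathcal V'$.

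The loops around the hyperplanes through $f$ act by conjugates of operators $\tau_{J'}$ with $J'\subset J$. They act trivially on $\mathcal V_1$. So $\mathcal V_1$ and its intermediate extension are constant.

On the intermediate extension of $\mathcal V'$, scaling monodromy minus $1$ is invertible. It acts as zero on the stalk at the fixed point. That stalk therefore vanishes.

Thus the stalk of $\mathcal F$ at $f$ is $N_f=\operatorname{Ind}_{P_J}^G\gamma^{L_J}(\theta)$, in degree $0$. In the representation ring of $G(\mathbb F_q)$ we obtain
$$[N_f]=\sum_{g\ge f}(-1)^{d-\dim g}[E_g].$$
Since $\sum_{f\le g}(-1)^{\dim f}=0$ for $g\neq0$, inversion gives
$$[V_{z,\theta}]=[E_0]=\sum_f(-1)^{d-\dim f}[N_f].$$
The faces in $\mathfrak a$ correspond to the rational parabolic subgroups $P\supset T_z$. Under this correspondence $d=\operatorname{rk}T_z$ and $\dim f=\operatorname{rk}Z(L_P)$. This proves Theorem B. ∎

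**Proof of Corollary C.** If $z$ is elliptic, the only term in Theorem B is $P=G$.

By (9), and because $\varphi_{cc}=1$, each $V_c$ embeds in $V_z$, and $V_z$ embeds in $\bigoplus_cV_c$. By Proposition 7 and heredity, every constituent of $V_z$ has generic cuspidal support.

Conversely, let $\varrho$ be a generic cuspidal representation of a split Levi subgroup $L_J$. It occurs in $\gamma^{L_J}(\theta)$ for some $z\in W_J$ and some $\theta$. By Proposition 10(b), $\operatorname{Ind}_{P_J}^G\varrho$ embeds in some $V_{c,\theta}$, and hence in $V_z$. ∎
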